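\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\posR}{\mathbb{R}^+}
\newcommand{\opsi}{\overline{\psi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Harnack inequality on finite graphs via a single minimum argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"unch showed that a Li-Yau type estimate for the non-linear gradient $\Gamma^\psi$ implies a parabolic Harnack inequality on finite graphs. We prove this theorem in one step, by looking at a point where the difference of the two sides is minimal. The proof needs no preliminary estimate for adjacent vertices, no integral or Riccati lemma, and no chaining. It also gives the optimal dependence on the distance, which is asymptotically one quarter of the known one. We include short proofs of the $\psi$-Li-Yau inequality and of its semigroup form, so that the passage from the $CD\psi$ condition to the Harnack inequality is self-contained.
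\end{abstract}

\tableofcontents

\section{Introduction}

The gradient estimate of Li and Yau dates from 1986 (cf.\ \cite{LY}). For a positive solution $u$ of the heat equation on a closed $N$-dimensional manifold, they obtained
\begin{align*}
\operatorname{Ric}\geq 0
&\Longrightarrow -\Delta\log u\leq \frac N{2t}\\
&\Longrightarrow \log\frac{u(x_1,T_1)}{u(x_2,T_2)}\leq \frac N2\log\frac{T_2}{T_1}+\frac{d(x_1,x_2)^2}{4(T_2-T_1)}.
\end{align*}
The last line is the Harnack inequality. It follows by integration along a geodesic traversed at constant speed. On a graph, no such motion is available.

In 2013, Bauer, Horn, Lin, Lippner, Mangoubi and Yau found a substitute with two stages (cf.\ \cite[Section 5]{BHLLMY}):
\begin{align*}
\text{gradient estimate}
&\Longrightarrow \text{Harnack inequality for adjacent vertices}\\
&\Longrightarrow \text{Harnack inequality}.
\end{align*}
In the first stage, one crosses an edge at a time selected by a weighted averaging lemma. In the second stage, called chaining, one subdivides the time interval and sums along a shortest path.

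In 2014, M\"unch introduced the $\Gamma^\psi$-calculus and proved for finite graphs that
\begin{equation}\label{chain}
CD\psi(N,0)\Longrightarrow -\Delta^\psi u\leq\frac N{2t}\Longrightarrow\text{Harnack inequality},
\end{equation}
where $\psi$ is concave with $\psi'(1)=1$ in the second implication (cf.\ \cite{M14}). The choice $\psi=\log$ gives the logarithmic Li-Yau inequality. The result which he presents under the heading ``Main theorem'', \cite[Theorem 5.4]{M14}, is a general form of the second implication. Its proof has the same two stages, as do the proofs of the Harnack inequalities in \cite{DKZ,M19}.

In 2026, Ding, Liu and Zhou gave the simplest earlier argument known to us (cf.\ \cite[Lemma 3.1]{DLZ}). It is written for the quadratic gradient form, but it carries over to $\Gamma^\psi$. They avoid the averaging lemma by deriving a Riccati inequality for an auxiliary function on one edge and integrating the derivative of its reciprocal. Then they chain the resulting edge estimates.

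In this article, we dispense with both stages (cf.\ Theorem \ref{Tmain}). With $w$ equal to $\log u$ plus an explicit function of time, the Harnack inequality says that
\[
F(y,t)=w(y,t)+K\,\frac{d(x_1,y)^2}{t-T_1}
\]
is minimal at $(x_1,T_1)$. This can be seen directly. If $y\neq x_1$ and a step towards $x_1$ does not decrease $F$, then $w$ has a large gradient at $y$. In that case, the gradient estimate shows that going back in time decreases $F$.

The only property of the sequence $a_n=n^2$ that matters here is $a_n-a_{n-1}\geq\sqrt{a_n}$. Imposing equality gives a sequence asymptotic to $n^2/4$, and this sequence is optimal for every $n$ (cf.\ Theorem \ref{Tsharp} and Example \ref{Esharp}).

The comparison function $d^2/t$ is classical: it is the kernel of the Hopf-Lax formula for Hamilton-Jacobi equations (cf.\ \cite[Chapters 3 and 10]{E}). On manifolds, Andrews, Hauer and Slegers have proved Harnack inequalities by a multi-point maximum principle, starting from the equation itself (cf.\ \cite{AHS}, and see also \cite{JL}). Our contribution is the observation that, on a graph, comparison with a single neighbor replaces the whole two-stage argument and gives the best constant.

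The first implication in \eqref{chain} is proved in Section \ref{SLY}. The proofs there are shorter than those in \cite{M14}, but they rest on known ideas, which we credit in place. No result of \cite{M14} is used, except in the concluding application to Ricci-flat graphs.

\section{Basics}

We collect the notions from \cite{M14} that occur in the statements. Throughout, $G=(V,E)$ is a finite simple undirected graph with adjacency relation $\sim$ and path metric $d$. We write $\posR=(0,\infty)$, and $C^+(V)$ is the set of positive functions on $V$.

\begin{defn}[Laplacian and heat equation]
For $f:V\to\IR$, let
\[
\Delta f(x):=\sum_{y\sim x}(f(y)-f(x)).
\]
A \emph{positive solution to the heat equation} is a function $u:V\times[0,\infty)\to\posR$ which is $C^1$ in time and satisfies $\partial_tu=\Delta u$.
\end{defn}

\begin{defn}[$\psi$-operators and the $CD\psi$ condition]
For $\psi\in C^1(\posR)$ and $f\in C^+(V)$, let
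\begin{align*}
\Delta^\psi f(x)&:=\sum_{y\sim x}\left[\psi\left(\frac{f(y)}{f(x)}\right)-\psi(1)\right],\\
\Omega^\psi f(x)&:=\sum_{y\sim x}\psi'\left(\frac{f(y)}{f(x)}\right)\frac{f(y)}{f(x)}
\left[\frac{\Delta f(y)}{f(y)}-\frac{\Delta f(x)}{f(x)}\right],\\
2\Gamma_2^\psi(f)&:=\Omega^\psi f+\frac{\Delta f\,\Delta^\psi f-\Delta(f\Delta^\psi f)}{f}.
\end{align*}
For $N>0$, the condition $CD\psi(N,0)$ means that $\Gamma_2^\psi(f)\geq\frac1N(\Delta^\psi f)^2$ for every $f\in C^+(V)$.
\end{defn}

\begin{defn}[$\psi$-gradient and Harnack constant]
For concave $\psi\in C^1(\posR)$, let $\opsi(r):=\psi'(1)(r-1)-\psi(r)+\psi(1)$. Concavity gives $\opsi\geq0$. We put
\[
\Gamma^\psi(f)(x):=\sum_{y\sim x}\opsi\left(\frac{f(y)}{f(x)}\right),
\qquad
H_\psi:=\sup_{r>1}\frac{(\log r)^2}{\opsi(r)}\in(0,\infty].
\]
Here a quotient with vanishing denominator counts as $\infty$. We also agree that $\infty\cdot0=0$.
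\end{defn}

\section{Li-Yau inequalities}\label{SLY}

This section proves \cite[Theorems 4.2 and 4.5]{M14}. It supplies functions to which the main theorem applies, but the proof of the main theorem does not depend on it.

Let $\psi\in C^1(\posR)$, let $u$ be a positive solution to the heat equation, and put $q:=\Delta^\psi u$. Termwise differentiation gives $\partial_tq=\Omega^\psi u$. Hence, the definition of $\Gamma_2^\psi$ reads
\begin{equation}\label{evol}
2u\Gamma_2^\psi(u)(x)=(\partial_t-\Delta)(uq)(x)
=u(x)\,\partial_tq(x)-\sum_{y\sim x}u(y)\big(q(y)-q(x)\big).
\end{equation}

\subsection{The pointwise estimate}

We apply the maximum principle directly to $tq$, in the manner of \cite{DKZ} and \cite[Theorem 3.1]{M19}.

\begin{theorem}[$\psi$-Li-Yau inequality]\label{TLY}
If $G$ satisfies $CD\psi(N,0)$, then every positive solution $u$ to the heat equation satisfies
\[
-\Delta^\psi u\leq\frac N{2t}\qquad\text{on }V\times\posR.
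\]
\end{theorem}

\begin{proof}
Let $T>0$, and let $(x,t)$ minimize $tq$ on $V\times[0,T]$. We may assume that the minimum is negative, so that $t>0$ and $q(x,t)<0$. At this point, the sum in \eqref{evol} is non-negative, and thus $\partial_tq\geq2\Gamma_2^\psi(u)\geq 2q^2/N$. Therefore,
\[
0\geq\partial_t(tq)\geq q\left(1+\frac{2tq}N\right).
\]
Since $q<0$, the minimum is at least $-N/2$.
\end{proof}

\subsection{The semigroup form}

Let $P_t:=e^{t\Delta}$. These operators preserve non-negativity and positivity, because the matrix $\Delta+(\#V)\,\mathrm{Id}$ has non-negative entries. The next theorem is M\"unch's graph version of a result of Bakry and Ledoux (cf.\ \cite{BL}). We prove it by completing a square with a time-dependent weight, a device we take from \cite{BG} (for graphs, cf.\ \cite{HLLY,Z}). A free parameter in the weight makes the Riccati inequality and the case distinctions of \cite{M14} unnecessary.

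\begin{theorem}[Semigroup form]
The graph $G$ satisfies $CD\psi(N,0)$ if and only if
\begin{equation}\label{semi}
P_tf\,\Delta^\psi P_tf\geq P_t(f\Delta^\psi f)\left(1+\frac{2t}N\Delta^\psi P_tf\right)
\end{equation}
for all $f\in C^+(V)$ and $t\geq0$.
\end{theorem}

\begin{proof}
Put $u:=P_tf$ and $B:=P_t(f\Delta^\psi f)$. The two sides of \eqref{semi} agree at $t=0$. If \eqref{semi} holds, then comparing their derivatives at $t=0$ gives $CD\psi(N,0)$, by \eqref{evol}.

Conversely, assume $CD\psi(N,0)$. For $r\in\IR$, let $W:=u\,[(t+r)^2q+Nt/2]$. By \eqref{evol},
\[
(\partial_t-\Delta)W=u\left[2(t+r)^2\Gamma_2^\psi(u)+2(t+r)q+\frac N2\right]
\geq\frac{2u}N\left[(t+r)q+\frac N2\right]^2\geq0.
\]
So, for fixed $t>0$, the map $s\mapsto P_{t-s}W(\cdot,s)$ is non-decreasing on $[0,t]$. This gives $W(\cdot,t)\geq r^2B$, that is,
\[
(uq-B)\,r^2+2tuq\,r+tu\,(tq+N/2)\geq0\qquad\text{for all }r\in\IR.
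\]
Taking the discriminant at each vertex, we get $(tuq)^2\leq(uq-B)\,tu\,(tq+N/2)$. This simplifies to $uq\geq B(1+2tq/N)$, which is \eqref{semi}.
\end{proof}

\section{Harnack inequalities}

We first prove the main theorem and apply it under the $CD\psi$ condition. Then we read off a better constant from the same proof.

\subsection{Main theorem}

The following is \cite[Theorem 5.4]{M14}, except that $D_2$ and $D_3$ need not be positive. In the arXiv version, the square on $d(x_1,x_2)$ is missing from the statement, although it appears in the computation and in the corollaries. The statement without the square is false (cf.\ Example \ref{Esharp}).

\begin{theorem}[From a $\psi$-gradient estimate to the Harnack inequality]\label{Tmain}
Let $G$ be connected, let $\psi\in C^1(\posR)$ be concave, and let $D_1>0$ and $D_2,D_3\in\IR$. Suppose that $u:V\times\posR\to\posR$ is differentiable in time and satisfies
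\begin{equation}\label{hyp}
D_1\Gamma^\psi(u)-\partial_t\log u\leq\frac{D_2}t+D_3.
\end{equation}
Then, for all $x_1,x_2\in V$ and $0<T_1<T_2$,
\begin{equation}\label{harnack}
\log\frac{u(x_1,T_1)}{u(x_2,T_2)}\leq D_2\log\frac{T_2}{T_1}+D_3(T_2-T_1)+\frac{H_\psi\,d(x_1,x_2)^2}{D_1(T_2-T_1)}.
\end{equation}
\end{theorem}

\begin{proof}
With $w:=\log u+D_2\log t+D_3t$, the hypothesis reads $\partial_tw\geq D_1\Gamma^\psi(u)$. In particular, $w$ is non-decreasing in time. This settles the case $x_1=x_2$, so we may assume $H_\psi<\infty$. Fix $K>H_\psi/D_1$, and define
\[
F(y,t):=w(y,t)+K\,\frac{d(x_1,y)^2}{t-T_1}\qquad\text{on }V\times[T_1,T_2].
\]
At $t=T_1$, the fraction means $0$ if $y=x_1$ and $\infty$ otherwise. Then $F$ is continuous with values in $(-\infty,\infty]$, so it attains a finite minimum at some point $(y,t)$.

Suppose that $n:=d(x_1,y)\geq1$. Then $s:=t-T_1>0$, and $y$ has a neighbor $z$ with $d(x_1,z)=n-1$. From $F(z,t)\geq F(y,t)$, we get
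\begin{equation}\label{space}
\log\frac{u(z,t)}{u(y,t)}\geq K\,\frac{n^2-(n-1)^2}s\geq\frac{Kn}s>0.
\end{equation}
Keeping only the summand for $z$ in $\Gamma^\psi(u)(y,t)$ and using the definition of $H_\psi$, we obtain
\begin{equation}\label{time}
\partial_tF(y,t)\geq\frac{D_1}{H_\psi}\left(\frac{Kn}s\right)^2-\frac{Kn^2}{s^2}>0.
\end{equation}
So $F(y,\cdot)$ is smaller shortly before $t$, a contradiction.

Hence $y=x_1$, and $F(x_2,T_2)\geq w(x_1,t)\geq w(x_1,T_1)$. Letting $K\searrow H_\psi/D_1$ gives \eqref{harnack}.
\end{proof}

\begin{corollary}[Harnack inequality under the $CD\psi$ condition]\label{CCD}
Let $\psi\in C^1(\posR)$ be concave with $\psi'(1)=1$, and let $G$ be connected and satisfy $CD\psi(N,0)$. Then every positive solution $u$ to the heat equation satisfies
\[
\log\frac{u(x_1,T_1)}{u(x_2,T_2)}\leq\frac N2\log\frac{T_2}{T_1}+\frac{H_\psi\,d(x_1,x_2)^2}{T_2-T_1}
\]
for all $x_1,x_2\in V$ and $0<T_1<T_2$.
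\end{corollary}

\begin{proof}
The definition of $\opsi$ gives $\Gamma^\psi(u)=\Delta u/u-\Delta^\psi u$, and $\Delta u/u=\partial_t\log u$. Thus, Theorem \ref{TLY} is \eqref{hyp} with $D_1=1$, $D_2=N/2$ and $D_3=0$.
\end{proof}

\subsection{The optimal dependence on the distance}

The bound $n^2-(n-1)^2\geq n$ in \eqref{space} is not sharp for $n\geq2$. This suggests the following sequence.

\begin{defn}[The sequence $b_n$]
Let $b_0:=0$. For $n\geq1$, let $b_n$ be the positive solution of
\begin{equation}\label{rec}
b_n^2-b_{n-1}^2=b_n.
\end{equation}
\end{defn}

We have $b_1=1$ and $b_2=(1+\sqrt5)/2$. The increments $b_n-b_{n-1}=b_n/(b_n+b_{n-1})$ lie in $[1/2,1]$. Hence $n/2\leq b_n\leq n$ and $b_{n-1}/b_n\to1$. So the increments tend to $1/2$, and $b_n^2/n^2\to1/4$.

\begin{theorem}[Improved Harnack inequality]\label{Tsharp}
In Theorem \ref{Tmain} and Corollary \ref{CCD}, the factor $d(x_1,x_2)^2$ can be replaced by $b_{d(x_1,x_2)}^2$.
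\end{theorem}

\begin{proof}
Replace $d(x_1,y)^2$ by $b_{d(x_1,y)}^2$ in the definition of $F$. By \eqref{rec}, the inequalities \eqref{space} and \eqref{time} become
\[
\log\frac{u(z,t)}{u(y,t)}\geq\frac{Kb_n}s>0,
\qquad
\partial_tF(y,t)\geq\frac{D_1}{H_\psi}\left(\frac{Kb_n}s\right)^2-\frac{Kb_n^2}{s^2}>0.
\]
The rest is unchanged.
\end{proof}

\section{Examples}

The first example shows that $b_n^2$ cannot be lowered under the hypotheses of Theorem \ref{Tmain}. We do not claim optimality for each fixed $\psi$, or for solutions to the heat equation. The second example compares our bound with that of \cite{M14} on Ricci-flat graphs.

\subsection{Path graphs}

\begin{example}[Optimality of $b_n^2$]\label{Esharp}
Let $G$ be the path $0\sim1\sim\dots\sim n$ with $n\geq1$, and let $\psi(r):=r-\max(r-1,0)^2$. This function is concave and $C^1$, with $\opsi(r)=\max(r-1,0)^2$ and $H_\psi=1$.

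Given $\lambda\in(0,1)$, choose $\tau>0$ so large that $(e^\varepsilon-1)^2\leq\varepsilon^2/\lambda$ for $0\leq\varepsilon\leq b_n/\tau$. Put
\[
u(k,t):=\exp\left(-\frac{\lambda b_k^2}{t+\tau}\right).
\]
Since $u$ decreases in $k$, only the neighbor $k-1$ can contribute to $\Gamma^\psi(u)(k,t)$. By \eqref{rec} and $b_0=0$, we have for all $k$ and all $t\geq0$
\[
\Gamma^\psi(u)(k,t)=\left(e^{\lambda b_k/(t+\tau)}-1\right)^2\leq\frac{\lambda b_k^2}{(t+\tau)^2}=\partial_t\log u(k,t).
\]
So \eqref{hyp} holds with $D_1=1$ and all $D_2,D_3>0$.

Suppose that \eqref{harnack} always holds for vertices at distance $n$, with a number $A$ in place of $n^2$. Taking $x_1=0$ and $x_2=n$, and letting $D_2,D_3\searrow0$, we get
\[
\frac{\lambda b_n^2}{T_2+\tau}\leq\frac A{T_2-T_1}.
\]
Letting $T_2\to\infty$ gives $A\geq\lambda b_n^2$, and hence $A\geq b_n^2$. In particular, since $b_2^2>2$, one cannot replace $d(x_1,x_2)^2$ by $d(x_1,x_2)$ in \eqref{harnack}.
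\end{example}

\subsection{Ricci-flat graphs}

\begin{example}[The case $\psi=\log$]
For $\psi=\log$, we have $\opsi(e^s)=e^s-1-s\geq s^2/2$ for $s\geq0$, so $H_{\log}\leq2$. Every finite $D$-Ricci-flat graph, and in particular every finite Abelian Cayley graph of degree $D$, satisfies $CD\log(2D,0)$ (cf.\ \cite[Theorem 6.6 and Subsection 6.2]{M14}). If such a graph is connected, then Theorem \ref{Tsharp} gives
\[
\log\frac{u(x_1,T_1)}{u(x_2,T_2)}\leq D\log\frac{T_2}{T_1}+\frac{2\,b_{d(x_1,x_2)}^2}{T_2-T_1}
\]
for every positive solution $u$ to the heat equation. The corresponding bound in \cite[Subsection 6.3]{M14} has $2\,d(x_1,x_2)^2$ in the last numerator, which is asymptotically four times as large.
\end{example}

\end{document}
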